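\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tcZ}{\widetilde{\mathcal Z}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness and Symmetry Breaking for Quasifree Minimizers of the One-Electron Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

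\begin{abstract}
The energy of the spinless Pauli-Fierz model at total momentum $p$ and coupling $g$ is minimized over pure quasifree states, with infrared and ultraviolet cutoffs $\sigma$ and $\Lambda$. Bach, Breteaux and Tzaneteas obtained a unique minimizer for $\sigma>0$ and for $g$ and $p$ below a threshold depending on both cutoffs. We prove existence, uniqueness and analyticity for all $\sigma\geq0$ and $|p|\le1$ (analyticity for $|p|<1$), provided $g^2\ln(2+\Lambda/(1+\sigma))$ is below a universal constant. We then show that the theorem does not extend to all couplings: for arbitrarily large $g$ and large $\Lambda$, states which break rotation symmetry have lower energy at $p=0$ than all invariant ones. Finally, the quasifree energy is shown to be of order $\Lambda^2$ for every $g\neq0$, so that it misses the order of the ground state energy.
\end{abstract}

\section{Introduction}

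\subsection{The Hamiltonian}

Let $0\le\sigma<\Lambda<\infty$ and $S_{\sigma,\Lambda}=\{k\in\mathbb R^3:\sigma\le|k|\le\Lambda\}$. The one-photon space $\cZ$ consists of the fields $\xi\in L^2(S_{\sigma,\Lambda};\mathbb C^3)$ with $k\cdot\xi(k)=0$. With $\hat k=k/|k|$ and $g\in\mathbb R$, the coupling functions are
\[
G_j(k)=g\,|k|^{-1/2}(e_j-\hat k_j\hat k),\qquad j=1,2,3 .
\]
At total momentum $p\in\mathbb R^3$, an electron coupled to the radiation field is described on the Fock space over $\cZ$ by
\begin{equation}
H_{g,p}=\tfrac12\big(P_f+a^*(G)+a(G)-p\big)^2+H_f ,
\end{equation}
where $P_f$ and $H_f$ are the second quantizations of $k$ and $|k|$.

\subsection{Bogolubov-Hartree-Fock Energy}

The Bogolubov-Hartree-Fock energy $E_{BHF}(g,p,\sigma,\Lambda)$ is the infimum of the expectation of $H_{g,p}$ over quasifree states. It suffices to vary over pure ones \cite{BBT,BBKM}; see also \cite{DNS}. Such a state is given by its mean $f\in\cZ$ and an antilinear, self-adjoint Hilbert-Schmidt operator $\hat r$. We view $\cZ$ as a real Hilbert space with scalar product $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$ and use the covariance $\Gamma=e^{2\hat r}$. It ranges over
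\[
\fG=\{\Gamma>0 \text{ real-linear}:\ \Gamma-1\text{ is Hilbert-Schmidt},\ \Gamma i\Gamma=i\}.
\]
The energy $\cE_{g,p}(f,\Gamma)$ of the state is written out in Proposition~\ref{pro:energy}. It extends continuously to $f\in\tcZ=\{f:|k|^{1/2}f\in\cZ\}$. The space $\cZ$ is dense in $\tcZ$, and equal to it if $\sigma>0$. Thus
\begin{equation}
E_{BHF}(g,p,\sigma,\Lambda)=\inf\{\cE_{g,p}(f,\Gamma):f\in\tcZ,\ \Gamma\in\fG\}.
\end{equation}

The main theorem of Bach, Breteaux and Tzaneteas \cite{BBT} gives a unique minimizer if $\sigma>0$ and $|g|,|p|<C(\sigma,\Lambda)$. Their proof uses convexity near the vacuum with a modulus proportional to $\sigma$. Herdzik \cite{He} and Bach and Herdzik \cite{BHe} later bounded $E_{BHF}$ from both sides by simpler variational problems. Bach, Ballesteros and Mlinarzik \cite{BBM} showed that the resulting functional at $p=0$ is not convex. After deleting the non-convex term, they obtained a unique minimizer and an energy of order $\Lambda^{3/2}$. For the ground state energy of the full model, Lieb and Loss \cite{LL} proved an upper bound of order $\Lambda^{12/7}$. This order is sharp for product states by Bach and Hach \cite{BHa}, and for all states by Futakuchi \cite{Fu}, who notes the consequence $E_{BHF}\gtrsim\Lambda^{12/7}$.

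\subsection{Main Results}

Throughout, $C$ and $c$ denote positive universal constants.

\begin{thm}[Uniqueness]\label{thm:unique}
There is a universal $c_0>0$ such that, for
\begin{equation}\label{eq:small}
0\le\sigma<\Lambda<\infty,\qquad |p|\le1,\qquad g^2\ln\Big(2+\frac{\Lambda}{1+\sigma}\Big)<c_0 ,
\end{equation}
the energy $\cE_{g,p}$ has exactly one minimizer $(f,\Gamma)$ in $\tcZ\times\fG$.
\begin{enumerate}
\item For $|p|<1$, the minimizer and $E_{BHF}$ are real analytic in $(g,p)$, and $0<\nabla_p^2E_{BHF}\le1$.
\item For $|p|<1$, the minimizer solves the Lagrange equations \eqref{eq:Lf}--\eqref{eq:LG} with $u=\nabla_pE_{BHF}$, and
\[
|u|\le\frac{|p|}{1+\mu/3},\qquad \mu:=4\pi g^2\ln\frac{1+\Lambda}{1+\sigma}.
\]
\item For $\sigma=0$, we have $f\in\cZ$ if and only if $gp=0$. Otherwise no pure quasifree state in Fock space is a minimizer.
\end{enumerate}
\end{thm}

One would like to remove the condition on $g$ altogether, at least for $p=0$. This is not possible. Rotations act on $\cZ$ by $(R\xi)(k)=R\,\xi(R^{-1}k)$ and leave $\cE_{g,0}$ invariant. Let $E_{inv}(g,\sigma,\Lambda)$ be the infimum of $\cE_{g,0}$ over rotation invariant pairs $(f,\Gamma)$.

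\begin{thm}[Symmetry Breaking]\label{thm:break}
There are arbitrarily large $g$ for which one can find $s,\Lambda_0>0$ such that
\begin{equation}\label{eq:gap}
E_{BHF}(g,0,\sigma,\Lambda)\le E_{inv}(g,\sigma,\Lambda)-\Lambda^2
\end{equation}
for all $\Lambda\geq\Lambda_0$ and $0\le\sigma\le s\Lambda$. In particular, $\cE_{g,0}$ then has either no minimizer or a continuum of minimizers. There are also arbitrarily large $g$ for which \eqref{eq:gap} holds with $\sigma=\Lambda/2$ and all large $\Lambda$.
\end{thm}

\begin{thm}[Ultraviolet Growth]\label{thm:uv}
For all $g\in\mathbb R$, $p\in\mathbb R^3$ and $0\le\sigma\le\Lambda/2$,
\[
c\,\Lambda^2\ln^2(1+|g|)\ \le\ E_{BHF}(g,p,\sigma,\Lambda)\ \le\ 2\pi g^2\Lambda^2+\tfrac12|p|^2 .
\]
\end{thm}

\begin{rem}
The range $|p|\le1$ in \eqref{eq:small} cannot be enlarged. Let $g=\sigma=0$ and $|p|>1$. Identity \eqref{eq:square} with $u=p/|p|$ shows that every state has energy strictly above $|p|-\frac12$. This value is approached by coherent states of soft photons with total momentum $p-u$.
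\end{rem}

\begin{rem}
For $\sigma=\Lambda/2$, condition \eqref{eq:small} holds for small $g$ and all $\Lambda$, so both regimes occur in this family. We leave open whether the logarithm in \eqref{eq:small} is needed for small $g$ and fixed $\sigma$. We also do not decide whether \eqref{eq:gap} holds for all large $g$, or which alternative in Theorem~\ref{thm:break} occurs.
\end{rem}

\begin{rem}
The non-convex term of \cite{BBM} is convex along geodesics of positive operators. This is the mechanism of Kempf and Ness \cite{KN}, and our use of it, together with the splitting of the energy over subspaces and quotients, is modelled on the theory of Hermitian metrics on vector bundles \cite{Do}. The conjugation $J$ and the description of $J$-invariant states by one positive operator in Section~\ref{sec:break} come from \cite{BHa,He,BHe}. Versions of the Lagrange equations appear in \cite{BBT,BHe}.
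\end{rem}

\paragraph{Outline of the article}
Section~\ref{sec:energy} expresses the energy through $\Gamma$ and collects the properties of its main term. The Lagrange equations are solved in Section~\ref{sec:lagrange}. Section~\ref{sec:unique} shows that the solution is the global minimizer, which gives Theorem~\ref{thm:unique}. Theorems~\ref{thm:break} and~\ref{thm:uv} are proved in Sections~\ref{sec:break} and~\ref{sec:uv}, which depend only on Section~\ref{sec:energy}.

\section{Energy Functional}\label{sec:energy}

Let $\cH$ be a real or complex Hilbert space with finitely many bounded skew-adjoint operators $\partial_j$. On spaces of functions of $k$ we always take $\partial_j=ik_j$. A \emph{metric} is a bounded positive operator $z$ with bounded inverse. We set
\begin{equation}
\|\xi\|_z=\|z^{1/2}\xi\|,\qquad K_j=z^{1/2}\partial_jz^{-1/2},\qquad \cD(z)=\frac12\sum_j\|K_j+K_j^*\|_2^2 ,
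\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The number $\cD(z)$ depends only on the $\partial_j$ as operators on $(\cH,\|\cdot\|_z)$. It is therefore invariant under isomorphisms intertwining the $\partial_j$, and under multiplication of $z$ by a constant. Also $\cD(z^{-1})=\cD(z)$.

We write $z\sim w$ if $w$ is a metric commuting with the $\partial_j$ and $z-w$ is Hilbert-Schmidt. Then $\cD(z)<\infty$. The \emph{geodesic} from $z_0$ to $z_1$ is
\[
z_t=z_0^{1/2}e^{tX}z_0^{1/2},\qquad X=\ln(z_0^{-1/2}z_1z_0^{-1/2}).
\]
Its midpoint is the geometric mean, which is symmetric in $z_0$ and $z_1$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(a)] If $z\sim1$, then $\sum_j\|K_j-\partial_j\|_2^2\le\cD(z)$. Moreover $\sum_j\|[\partial_j,\theta(\ln z)]\|_2^2\le2\cD(z)$ for every $1$-Lipschitz function $\theta$.
\item[(b)] If $z_0\sim w_0$ and $z_1\sim w_1$ with $w_0w_1=w_1w_0$, then $z_t\sim w_0^{1-t}w_1^t$. The functions $\cD(z_t)$ and $\ln\|\xi\|_{z_t}^2$, $\xi\ne0$, are convex in $t$.
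\item[(c)] Let $\pi:\cH\to\cH'$ be bounded and surjective, with $\pi\partial_j=\partial_j'\pi$, and let $z\sim w$. The quotient metric $z'=(\pi z^{-1}\pi^*)^{-1}$ satisfies $z'\sim(\pi w^{-1}\pi^*)^{-1}$ and
\[
\|\pi\xi\|_{z'}\le\|\xi\|_z,\qquad \cD(z')+\cD(z|_{\ker\pi})\le\cD(z),
\]
where $z|_{\ker\pi}$ denotes the restricted scalar product.
\item[(d)] If, in (c), surjectivity is replaced by $\pi w^{-1}\pi^*\le1$, there is a metric $z'\sim1$ on $\cH'$ with $\|\pi\xi\|_{z'}\le\|\xi\|_z$ and $\cD(z')\le\cD(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In an eigenbasis of $\ln z$, with eigenvalues $x_m$,
\begin{equation}\label{eq:cosh}
\cD(z)=\sum_{j,m,n}|(\partial_j)_{mn}|^2\big(\cosh(x_m-x_n)-1\big).
\end{equation}
Use $(e^{x/2}-1)^2+(e^{-x/2}-1)^2\le2(\cosh x-1)$ and $x^2\le2(\cosh x-1)$.

(b) Analytic functional calculus preserves Hilbert-Schmidt differences. This gives the first claim and shows that $[X,K_j]$ is Hilbert-Schmidt, where $K_j$ refers to $z_0$. We may compute $\cD(z_t)$ with $K_j(t)=e^{tX/2}K_je^{-tX/2}$. Since $\frac{d}{dt}(K_j\pm K_j^*)=\frac12[X,K_j\mp K_j^*]$,
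\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\cD(z_t)=\sum_j\|[X,K_j(t)]\|_2^2\geq0 .
\end{equation}
Convexity of $\ln\|\xi\|^2_{z_t}$ is H\"older's inequality for the spectral measure of $X$.

(c) The norm $\|\cdot\|_{z'}$ is the quotient norm. Decompose $\cH$ into $\ker\pi$ and its $z$-orthogonal complement. Then $\partial_j$ is block triangular. Its diagonal blocks are its restriction to $\ker\pi$ and a unitary copy of $\partial_j'$ on $(\cH',\|\cdot\|_{z'})$. Discard the off-diagonal blocks of $K_j+K_j^*$.

(d) Apply (c) to the metric $z\oplus1$ on $\cH\oplus\cH'$ and the map $(\xi,\eta)\mapsto\pi\xi+(1-\pi w^{-1}\pi^*)^{1/2}\eta$.
\end{proof}

A real-linear Hilbert-Schmidt operator $T$ on functions of $k$ has two kernels,
\[
(T\xi)(k)=\int\big(T_+(k,k')\xi(k')+T_-(k,k')\overline{\xi(k')}\big)\,dk' .
\]
The kernels of $[\partial_j,T]$ are $i(k_j\mp k_j')T_\pm(k,k')$.

\begin{lem}\label{lem:hardy}
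Let $z\sim1$ act on scalar or transversal functions on $S_{s,1}$, $0\le s<1$. If $|\xi(k)|\le|k|^{-1/2}$, and $\theta$ is $1$-Lipschitz with $\theta(0)=0$, then $|(\xi,\theta(\ln z)\xi)|\le C\sqrt{\cD(z)}$.
\end{lem}

\begin{proof}
The function $|k|^{-1}|k'|^{-1}|k\mp k'|^{-2}$ is integrable on $S_{0,1}\times S_{0,1}$. Apply the Cauchy-Schwarz inequality to the kernels of $\theta(\ln z)$, and then Lemma~\ref{lem:D}(a).
\end{proof}

\begin{prop}\label{pro:energy}
Let $\tr$ be the real trace, $v_j=G_j+k_jf$, and
\[
Q(f,\Gamma)=\tfrac18\tr[k(\Gamma+\Gamma^{-1}-2)]+(f,kf)+2(f,G)\in\mathbb R^3 .
\]
Then
\begin{multline}\label{eq:energy}
\cE_{g,p}(f,\Gamma)=\tfrac12|p-Q(f,\Gamma)|^2+\tfrac1{16}\cD(\Gamma)+\tfrac12\sum_j\|v_j\|_\Gamma^2\\
+\tfrac18\tr[|k|(\Gamma+\Gamma^{-1}-2)]+(f,|k|f).
\end{multline}
\end{prop}

\begin{proof}
Put $\gamma=\frac12(\cosh2\hat r-1)$ and $\hat\alpha=\frac12\sinh2\hat r$. By Wick's theorem, as computed in \cite{BBT}, the energy is
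\begin{multline*}
\tfrac12|p-Q|^2+\tfrac12\sum_j\Big\{\Tr[\gamma k_j\gamma k_j+\hat\alpha k_j\hat\alpha k_j+k_j^2\gamma]+\big(v_j,(1+2\gamma+2\hat\alpha)v_j\big)\Big\}\\
+\Tr[|k|\gamma]+(f,|k|f),
\end{multline*}
where $\Tr=\frac12\tr$ is the complex trace. We have $1+2\gamma+2\hat\alpha=\Gamma$. In a real eigenbasis of $2\hat r$, the trace in braces is $\frac18\sum_{m,n}(k_j)_{mn}^2(\cosh(x_m+x_n)-1)$. Multiplication by $i$ reverses the signs of the eigenvalues $x_m$, so the sum over $j$ is $\frac18\cD(\Gamma)$ by \eqref{eq:cosh}.
\end{proof}

The unitary dilation from $S_{\sigma,\Lambda}$ to $S_{\sigma/\Lambda,1}$ turns $k$, $G$, $v$, $Q$ into $\Lambda k$, $\Lambda G$, $\Lambda v$, $\Lambda Q$. Hence, after dilation, the second and third terms of \eqref{eq:energy} carry a factor $\Lambda^2$, and the last two carry a factor $\Lambda$.

\section{Lagrange Equations}\label{sec:lagrange}

For $|u|\le1$ let $\omega=|k|-u\cdot k$, and define
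\begin{align*}
\mathcal A(\Gamma)&=\tfrac1{16}\cD(\Gamma)+\tfrac18\tr[\omega(\Gamma+\Gamma^{-1}-2)],\\
L_u(f,\Gamma)&=\mathcal A(\Gamma)+\tfrac12\sum_j\|v_j\|^2_\Gamma+(f,\omega f)-2(f,u\cdot G).
\end{align*}
Then $L_u=L_0-u\cdot Q$ and
\begin{equation}\label{eq:square}
\cE_{g,p}=u\cdot p-\tfrac12|u|^2+L_u+\tfrac12|p-u-Q|^2 .
\end{equation}
We first minimize $L_u$, and choose $u$ afterwards.

On $\fG$ we have $\|v_j\|_\Gamma^2=\frac12\|v_j\|_\Gamma^2+\frac12\|iv_j\|^2_{\Gamma^{-1}}$. With this expression, $L_u$ extends to all real-linear metrics $\Gamma=1+W\sim1$. Using $\cD(\Gamma)=\frac12\sum_j\tr[(\Gamma^{-1}[\partial_j,W])^2]$, one finds that the extension is stationary when
\begin{align}
(\omega+\tfrac12|k|^2)f&=u\cdot G-\tfrac12\sum_jk_jWv_j,\label{eq:Lf}\\
\mathcal LW&=2\sum_j\Big(|iv_j)(iv_j|-|\Gamma v_j)(\Gamma v_j|\Big)-W\omega W\nonumber\\
&\qquad-\tfrac12\sum_j[\partial_j,W]\,\Gamma^{-1}[\partial_j,W].\label{eq:LG}
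\end{align}
Here $|\xi)(\xi|$ is the real rank-one operator $\eta\mapsto(\xi,\eta)\xi$, and
\[
\mathcal LW=\omega W+W\omega-\tfrac12\sum_j[\partial_j,[\partial_j,W]] .
\]
The operator $\mathcal L$ multiplies the kernels $W_\pm$ by $\omega(k)+\omega(k')+\frac12|k\mp k'|^2$. Equation \eqref{eq:Lf} is equivalent to
\begin{equation}\label{eq:div}
\sum_jk_j\Gamma v_j=2(u\cdot G-\omega f).
\end{equation}
For $|u|<1$ we introduce a weight and a number,
\[
\rho(k)^2=\frac1{|k|}+\frac1{\omega+|k|^2},\qquad N_u=\sup_{q\in\mathbb R^3}\int_{S_{\sigma,\Lambda}}\frac{\rho(k)^2\,dk}{\omega(k)+|k-q|^2}.
\]

\begin{lem}\label{lem:N}
Let $\ell$ be the length of $[\sigma,\Lambda]\cap[0,1]$. Then
\[
N_u\le C\ln\Big(2+\frac\Lambda{1+\sigma}\Big)+C\ln\Big(1+\frac{\ell}{1-|u|}\Big).
\]
\end{lem}

\begin{proof}
Write $r=|k|$. For $r\geq1$ we have $\rho^2\le2/r$. The part of this region where $|k-q|\geq r/2$ contributes at most the first term. In the remaining part $r$ is comparable to $|q|$, and the contribution is at most $C$.

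For $r\le1$ put $a=\omega/r$, so that $\rho^2\le4/(r(a+r))$. Let $y=1-\cos\vartheta\in[0,2]$, where $\vartheta$ is the angle between $k$ and $u$ (or any fixed axis if $u=0$). Then $a\geq\max(1-|u|,y/2)$. The contribution of this region is at most
\[
C\iint\frac{r\,dr\,dy}{(a+r)\big(ra+(r-|q|)^2\big)} .
\]
Where $|r-|q||\geq r/2$, the integrand is at most $C(1-|u|+y+r)^{-2}$, which gives the second term. Elsewhere $r$ is comparable to $|q|$. Integrating first in $r$ then leaves $C\int_0^\infty|q|^{1/2}y^{-1/2}(y+|q|)^{-1}dy\le C$.
\end{proof}

\begin{prop}\label{pro:solution}
If $|u|<1$ and $g^2N_u$ is below a universal constant, then \eqref{eq:Lf}--\eqref{eq:LG} have a solution $(f,\Gamma)\in\tcZ\times\fG$, real analytic in $(g,u)$, with
\begin{equation}\label{eq:bounds}
\|\Gamma-1\|\le\tfrac12,\qquad |k||f|+|v_j|+|\Gamma v_j|\le C|g|\rho\quad\text{pointwise}.
\end{equation}
\end{prop}

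\begin{proof}
Write $N=N_u$ and take $\zeta=|k|f$ and the symmetric operator $A=\mathcal LW$ as unknowns, with norms
\[
\|\zeta\|_\rho=\operatorname*{ess\,sup}_k\frac{|\zeta(k)|}{\rho(k)},\qquad \|A\|_\rho=\operatorname*{ess\,sup}_{k,k',\pm}\frac{|A_\pm(k,k')|}{\rho(k)\rho(k')} .
\]
The definition of $N$, and the Schur test with test function $\rho$, give
\[
\|W\xi\|_\rho\le CN\|A\|_\rho\|\xi\|_\rho,\qquad\|W\|\le CN\|A\|_\rho .
\]
The kernels of $[\partial_j,W]$ and of $W\omega^{1/2}$ have $L^2$-norm in $k'$ at most $C\sqrt N\|A\|_\rho\,\rho(k)$. Hence, by Cauchy-Schwarz, for bounded $T$ and $W'=\mathcal L^{-1}A'$,
\[
\big\|[\partial_j,W]\,T\,[\partial_j,W']\big\|_\rho+\|W\omega W'\|_\rho\le CN(1+\|T\|)\|A\|_\rho\|A'\|_\rho .
\]
Next, $|u\times\hat k|^2\le1-(u\cdot\hat k)^2\le2\omega/|k|$, so that
\begin{equation}\label{eq:uG}
|k|^2|u\cdot G|^2\le2g^2\omega,\qquad\frac{|k|\,|u\cdot G|}{\omega+\frac12|k|^2}\le3|g|\rho .
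\end{equation}
Also $\|v_j\|_\rho\le|g|+\|\zeta\|_\rho$.

Now use the variables $\sqrt Ng$, $\sqrt N\zeta$ and $NA$, and expand $\Gamma^{-1}$ in its Neumann series. Equations \eqref{eq:Lf}--\eqref{eq:LG} become a fixed point equation for $(\sqrt N\zeta,NA)$. Its right side is a term linear in $\sqrt Ng$ plus a power series without constant or linear terms, all with universal bounds. For small $\sqrt N|g|$ it is a contraction of a ball of small universal radius. The fixed point has norm at most $C\sqrt N|g|$, which gives \eqref{eq:bounds}.

For fixed $|u|<1$, $\omega$ is comparable to $|k|$ and $\rho^2$ to $1/|k|$. Thus $f\in\tcZ$. The operator $W$ is Hilbert-Schmidt even for $\sigma=0$, because $(|k||k'|)^{-1}(|k|+|k'|)^{-2}$ is locally integrable. A small change of $u$ changes $\omega$ by a small multiple of itself, so the equation is analytic in $(g,u)$ in fixed Banach spaces. The implicit function theorem gives analyticity of the solution.

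It remains to show that $\Gamma\in\fG$. The extension of $L_u(f,\cdot)$ is strictly convex along geodesics. This follows from Lemma~\ref{lem:D}(b) and from the strict convexity of the trace term, since $\omega>0$ almost everywhere. So it has at most one stationary point. It is invariant under $\Gamma\mapsto i^{-1}\Gamma^{-1}i$, and therefore $\Gamma i\Gamma=i$.
\end{proof}

\section{Existence and Uniqueness of the Minimizer}\label{sec:unique}

The functional $L_u$ couples $f$ and $\Gamma$ in a way that Lemma~\ref{lem:D} does not control. The next proposition handles this coupling globally, with no smallness assumption on the competing state. For a triple $b$ of vectors, $\partial\times b$ is the triple $(\partial_2b_3-\partial_3b_2,\dots)$.

\begin{prop}\label{pro:certificate}
There is a universal $c_1>0$ with the following property. Let $|u|<1$, and let $(f,\Gamma)\in\tcZ\times\fG$ solve \eqref{eq:Lf}--\eqref{eq:LG}. Suppose that $\Gamma v=\partial\times b+\beta$ with
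\begin{equation}\label{eq:cert}
\sum_j\big(\|b_j\|^2_{\Gamma^{-1}}+\|\omega^{-1/2}\beta_j\|^2\big)\le c_1 .
\end{equation}
Then $(f,\Gamma)$ is the unique minimizer of $L_u$ on $\tcZ\times\fG$.
\end{prop}

\begin{proof}
Let $(f+h,\Gamma')$ be any other pair and write $\Gamma'=\Gamma^{1/2}e^X\Gamma^{1/2}$. The geodesic from $\Gamma$ to $\Gamma'$ lies in $\fG$. Put
\[
\phi(x)=e^x-1-x,\quad \hat v=\Gamma^{1/2}v,\quad\hat b=\Gamma^{-1/2}b,\quad\hat\beta=\Gamma^{-1/2}\beta,\quad K_j=\Gamma^{1/2}\partial_j\Gamma^{-1/2}.
\]
Sums over $j$ are understood in scalar products of triples. Stationarity in $\Gamma$ and Taylor's formula with \eqref{eq:second} give
\begin{equation}\label{eq:bregman}
\mathcal A(\Gamma')-\mathcal A(\Gamma)=B-\tfrac12(\hat v,X\hat v),
\end{equation}
where, in an eigenbasis of $X$,
\begin{multline*}
B=\tfrac1{16}\sum_{j,m,n}(K_j)_{mn}^2\,\phi(x_m-x_n)\\
+\tfrac18\tr\big[\omega\big(\Gamma^{1/2}\phi(X)\Gamma^{1/2}+\Gamma^{-1/2}\phi(-X)\Gamma^{-1/2}\big)\big].
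\end{multline*}
Note that $B>0$ unless $X=0$.

Let $\eta(x)=e^x$ for $x\le0$ and $\eta(x)=1+x$ for $x\geq0$. Then $1+x\le\eta(x)\le e^x$, and
\begin{equation}\label{eq:eta}
\frac{(\eta(x+y)-\eta(x))^2}{\eta(x)}\le C\phi(y),\qquad x,y\in\mathbb R .
\end{equation}
Indeed, $\eta$ and $\ln\eta$ are increasing and $1$-Lipschitz. So the left side is at most $y(e^y-1)$, which suffices for $y\le1$. For $y>1$ it is at most $y^2$ if $x\geq0$. It is at most $2e^y$ if $x<0$, because $\eta(x+y)^2\le2e^{x+y}$.

Write $\eta=\eta(X)$ and consider the test field
\[
Y=\partial\times(\Gamma^{1/2}\eta\hat b)+\beta .
\]
Since $\hat v=-K^*\times\hat b+\hat\beta$, we have
\[
\Gamma^{-1/2}Y=\eta\hat v+\delta,\qquad\delta=-[K^*,\eta]\times\hat b+(1-\eta)\hat\beta .
\]
The fields $Y$ and $\Gamma v$ differ by a curl, so $\sum_jk_jY_j=\sum_jk_j\Gamma v_j$. Using $e^X\geq\eta$ and completing a square, we get
\begin{align*}
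\tfrac12\|v+kh\|^2_{\Gamma'}&\geq(Y,v+kh)-\tfrac12\|\eta^{-1/2}\Gamma^{-1/2}Y\|^2\\
&=(\Gamma v,kh)+\tfrac12(\hat v,\eta\hat v)-\tfrac12\|\eta^{-1/2}\delta\|^2 .
\end{align*}
Add \eqref{eq:bregman} and use $\eta\geq1+X$. The terms linear in $h$ cancel by \eqref{eq:div}, so
\begin{equation}\label{eq:diff}
L_u(f+h,\Gamma')-L_u(f,\Gamma)\geq B+(h,\omega h)-\tfrac12\|\eta^{-1/2}\delta\|^2 .
\end{equation}
By \eqref{eq:eta}, with $(x,y)=(x_n,x_m-x_n)$ and with $y=-x$ respectively,
\begin{align*}
\sum_j\|\eta^{-1/2}[K_j^*,\eta]\|_2^2&=\sum_{j,m,n}(K_j)_{mn}^2\frac{(\eta(x_m)-\eta(x_n))^2}{\eta(x_n)}\le CB,\\
\|\eta^{-1/2}(1-\eta)\Gamma^{-1/2}\omega^{1/2}\|_2^2&\le C\tr[\omega\,\Gamma^{-1/2}\phi(-X)\Gamma^{-1/2}]\le CB .
\end{align*}
Hence $\|\eta^{-1/2}\delta\|^2\le Cc_1B$. For small $c_1$, the right side of \eqref{eq:diff} is at least $\frac12B+(h,\omega h)>0$.
\end{proof}

\begin{lem}\label{lem:min}
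If $g^2N_u$ is below a universal constant, the solution of Proposition~\ref{pro:solution} is the unique minimizer of $L_u$.
\end{lem}

\begin{proof}
Where $\omega\geq|k|^2$, take $b=0$ and $\beta=\Gamma v$. Where $\omega<|k|^2$, take
\[
b=|k|^{-2}\,\partial\times\Gamma v,\qquad\beta_j=\frac{k_j}{|k|^2}\sum_lk_l\Gamma v_l=\frac{2k_j}{|k|^2}(u\cdot G-\omega f).
\]
Then $\Gamma v=\partial\times b+\beta$. In the second region $\rho^2\geq1/(2|k|^2)$. So \eqref{eq:bounds} and \eqref{eq:uG} give, in both regions,
\[
|b|^2+\frac{|\beta|^2}{\omega}\le\frac{Cg^2\rho^2}{\omega+|k|^2} .
\]
The left side of \eqref{eq:cert} is therefore at most $Cg^2N_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For $g=0$, identity \eqref{eq:square} with $u=p$ shows that the vacuum is the only minimizer. Let $g\neq0$ and $|u|\le u_*:=(1+\mu/4)^{-1}$. For small $c_0$ we have $2\pi g^2\ell\le\mu\le1$, hence $\ell/(1-|u|)\le5\ell/\mu\le g^{-2}$. Lemma~\ref{lem:N} gives
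\[
g^2N_u\le Cc_0+Cg^2\ln(1+g^{-2}),
\]
which is as small as we wish, because $g^2\ln2<c_0$. So $L_u$ has a unique minimizer $(f_u,\Gamma_u)$.

Let $\Phi(u)=\min L_u$ and $Q_u=Q(f_u,\Gamma_u)$. Since $L_u=L_0-u\cdot Q$, the analytic function $\Phi$ is concave and $\nabla\Phi=-Q_u$. By uniqueness and rotation covariance, $Q_u$ is parallel to $u$ and $Q_0=0$. Also $f_0=0$, since there is no nonzero invariant transversal field. Using $\Gamma_0\le2$ and $\omega\le2|k|$, we obtain for every $f$
\[
\Phi(u)\le L_u(f,\Gamma_0)\le\Phi(0)+2\big(f,(|k|+|k|^2)f\big)-2(f,u\cdot G).
\]
Minimizing in $f$ gives $\Phi(u)\le\Phi(0)-\mu|u|^2/3$. By concavity,
\begin{equation}\label{eq:mass}
u\cdot Q_u\geq\Phi(0)-\Phi(u)\geq\tfrac13\mu|u|^2 .
\end{equation}
In particular $|u+Q_u|>1$ for $|u|=u_*$. By the intermediate value theorem along the direction of $p$, every $|p|\le1$ can be written as $p=u+Q_u$ with $|u|<u_*$. For this $u$, the pair $(f_u,\Gamma_u)$ is the unique minimizer of $L_u$ and makes the last square in \eqref{eq:square} vanish. It is therefore the unique minimizer of $\cE_{g,p}$.

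The map $u\mapsto u+Q_u$ has Jacobian matrix $1-\nabla^2\Phi\geq1$. So $u$ is analytic in $(g,p)$. This includes the points with $g=0$ and $|p|<1$, where $u=p$ and Lemma~\ref{lem:min} applies in a neighbourhood. From $E_{BHF}=u\cdot p-\frac12|u|^2+\Phi(u)$ we get $\nabla_pE_{BHF}=u$ and $\nabla_p^2E_{BHF}=(1-\nabla^2\Phi)^{-1}$. With \eqref{eq:mass}, this proves 1 and 2.

For 3, divide \eqref{eq:Lf} by $\omega+\frac12|k|^2$. The second term on the right is bounded by a multiple of $|k|^{-1/2}$, which is square integrable. If $gu\ne0$, the first is of order $|k|^{-3/2}$ in a cone at the origin, which is not. Finally, $u=0$ if and only if $p=0$.
\end{proof}

\section{Breaking of the Rotation Symmetry}\label{sec:break}

The shift $G_j\mapsto G_j+k_jf$ acts as a change of gauge. An invariant state has $f=0$, and must squeeze all three components of the vector potential in the Coulomb gauge. Near an axial gauge only two components need to be squeezed. We compare both situations with the same scalar problem.

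Let $(J\xi)(k)=\overline{\xi(-k)}$. This conjugation commutes with $\partial_j$ and with $O(3)$, and $JG_j=G_j$. A covariance $\Gamma\in\fG$ commutes with $J$ if and only if it equals $z$ on $\{J\xi=\xi\}$ and $z^{-1}$ on $\{J\xi=-\xi\}$, for a complex-linear metric $z\sim1$ commuting with $J$. Then $\cD(\Gamma)=2\cD(z)$. If also $Jf=-f$, then $Q=0$ and $Jv_j=v_j$. After dilation to $S_{\sigma/\Lambda,1}$, \eqref{eq:energy} becomes
\begin{gather}
\cE_{g,0}=\tfrac18\Lambda^2\cF(z,f)+\Lambda\Big(\tfrac14\Tr[|k|(z+z^{-1}-2)]+(f,|k|f)\Big),\label{eq:scaled}\\
\cF(z,f):=\cD(z)+4\sum_j\|G_j+k_jf\|_z^2 .\nonumber
\end{gather}
In the rest of this section, metrics are complex-linear. Until the final proof we work on $S_{s,1}$, where $s\le\frac12$ is a power of $2$. No constant depends on $s$.

\subsection{A Scalar Problem}

Let $\cO=L^2(S_{s,1})$ and $\psi=(4\pi|k|)^{-1/2}$, so that $\frac38\le\|\psi\|^2\le\frac12$. Define
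\[
\eps(t)=\inf\{\cD(z):z\sim1\text{ on }\cO,\ \|\psi\|_z^2\le e^{-t}\}.
\]

\begin{lem}\label{lem:tau}
For every sufficiently large $\tau_0$ there are $\tau$ and $\lambda$ such that, with $U=\tau+\tau_0$ and $\eps_0=\eps(\tau)$,
\begin{gather}
c\tau_0^{2/3}\le\tau\le U\le C\tau_0^2,\qquad c\tau_0\le\lambda\le CU^2,\qquad\eps_0=\lambda U/4,\nonumber\\
\eps(\tau+x)\geq\eps_0+\lambda x\quad(x\in\mathbb R),\qquad\eps(\tau+x)\le\eps_0(1+x/U)^4\quad(x\geq-\tau).\label{eq:touch}
\end{gather}
\end{lem}

\begin{proof}
The function $\eps$ is convex by Lemma~\ref{lem:D}(b). Jensen's inequality and Lemma~\ref{lem:hardy} give $\eps(t)\geq ct^2$ for $t\geq2$.

For an upper bound, let $\cP_n$ be the space of products of $\psi$ with polynomials of degree at most $n$. Let $z=e^{n-N}$ on $\cP_n\ominus\cP_{n-1}$ for $n<N$, and $z=1$ on $\cP_{N-1}^\perp$. The $\partial_j$ couple only neighbouring levels, so $\cD(z)\le CN^3$, while $\|\psi\|_z^2\le e^{-N}$. Hence $\eps(t)\le C(1+t)^3$ for $t\geq0$.

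Let $\tau$ maximize $\eps(t)/(t+\tau_0)^4$ on $[0,\infty)$. Testing with $t=\tau_0$ gives $c\tau_0^{-2}U^4\le\eps_0\le C(1+\tau)^3$. This yields the bounds on $\tau$, $U$ and $\lambda:=4\eps_0/U$. The second inequality in \eqref{eq:touch} is the maximality of $\tau$. It forces the convex function $\eps$ to have slope $\lambda$ at $\tau$, which gives the first.
\end{proof}

Fix these numbers and set
\begin{equation}\label{eq:g}
16\pi g^2=\lambda e^\tau,\qquad F(z)=\cD(z)+\lambda\big(\tau+\ln\|\psi\|_z^2\big).
\end{equation}
The functional $F$ is rotation invariant and convex along geodesics. By \eqref{eq:touch} and Lemma~\ref{lem:D}(d) with $\pi=1$,
\begin{equation}\label{eq:tangent}
F(z)\geq\eps_0\qquad\text{if }z\sim w\geq1 .
\end{equation}

\begin{lem}\label{lem:twist}
Let $z\sim w$ on $\cO$, and $\theta=1/U$.
\begin{enumerate}
\item[(a)] There is a metric $z^\sharp\sim w^\sharp\geq w^{1-\theta}|k|^{-2}$ with
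\[
\cD(z^\sharp)\le(1-\theta)\cD(z)+C\lambda,\qquad\tau+\ln\|\psi\|^2_{z^\sharp}\le(1-\theta)\big(\tau+\ln\|\psi\|_z^2\big)+1 .
\]
\item[(b)] If $w$ is a continuous function, and the mean of $\ln w$ over each sphere $|k|=r$ is at least $T+\ln r^2$, then $F(z)\geq\eps_0+\lambda T-C\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Split $S_{s,1}$ into the shells $S_j=\{2^{-j-1}\le|k|\le2^{-j}\}$, and let $t_j=\tau+U(j+1)\ln4$. Take a metric realizing $\eps(t_j)$ up to an error $1$. Pass to the quotient $L^2(S_0)$ by Lemma~\ref{lem:D}(c), dilate to $S_j$, and multiply by $4^{U(j+1)}$. The direct sum $z_*$ of these metrics satisfies $z_*\sim w_*\geq|k|^{-2U}$ and
\[
\|\psi\|^2_{z_*}\le\sum_j4^{-j}e^{-\tau}\le2e^{-\tau},\qquad\cD(z_*)\le\sum_j4^{-j}(\eps(t_j)+1)\le C\eps_0 ,
\]
by \eqref{eq:touch}. Let $z^\sharp$ be the point with parameter $\theta$ on the geodesic from $z$ to $z_*$. Apply Lemma~\ref{lem:D}(b) and $\theta\eps_0=\lambda/4$.

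(b) Choose $2^m$ rotations $R$ such that the mean of the functions $\ln w\circ R$ is uniformly within $1$ of the spherical mean. Iterated midpoints of the rotated copies of $z$, multiplied by $e^{1-T}$, give a metric $\bar z\sim\bar w\geq|k|^2$ with $F(\bar z)\le F(z)+\lambda(1-T)$. Since $\bar w^\sharp\geq1$, (a) and \eqref{eq:tangent} give $\eps_0\le(1-\theta)F(\bar z)+C\lambda$. As $\eps_0\geq C\lambda$ for large $\tau_0$, it follows that $F(\bar z)\geq\eps_0-C\lambda$.
\end{proof}

\subsection{A Trial State near an Axial Gauge}

\begin{prop}\label{pro:upper}
There are $f=-Jf\in\cZ$ and a metric $z\sim1$ on $\cZ$, commuting with $J$, such that $\cF(z,f)\le2\eps_0+C\lambda$.
\end{prop}

\begin{proof}
Let $\delta=U^{-2}$ and $T=\ln\delta^{-2}$. We first construct a metric $y$ on $\cO$ with
\begin{equation}\label{eq:y}
y\sim(k_3^2+\delta^2)^{-1},\qquad\|\psi\|_y^2\le e^{-\tau},\qquad\cD(y)\le\eps_0+C\lambda .
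\end{equation}
Let $z_1$ and $z_2$ realize $\eps(\tau+T)$ and $\eps(\tau-2T)$ up to an error $1$. Let $y$ be the quotient of $\delta^{-2}z_1\oplus z_2$ under $\pi(\xi,\eta)=\xi+k_3\eta$. The first two properties in \eqref{eq:y} follow from Lemma~\ref{lem:D}(c).

The kernel of $\pi$ is identified with $\cO$ by $\eta\mapsto(-k_3\eta,\eta)$. It carries the metric
\[
z_3=\delta^{-2}k_3z_1k_3+z_2\sim1+\delta^{-2}k_3^2 .
\]
By Lemma~\ref{lem:D}(a), $k_3$ has norm at most $1+\sqrt{\cD(z_1)}\le CU^{3/2}$ with respect to $z_1$. Hence $\|\psi\|^2_{z_3}\le CU^3e^{-\tau}+e^{2T-\tau}\le2e^{2T-\tau}$. The spherical mean of $\ln k_3^2$ is $\ln r^2-2$. So Lemma~\ref{lem:twist}(b) gives $\cD(z_3)\geq\eps_0-\lambda T-C\lambda$. By Lemma~\ref{lem:D}(c) and \eqref{eq:touch},
\[
\cD(y)\le\eps(\tau+T)+\eps(\tau-2T)+2-\cD(z_3)\le\eps_0+C\lambda+C\lambda T^2/U .
\]
This proves \eqref{eq:y}, because $T=4\ln U$.

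Now choose
\[
f=-\frac{G_3}{k_3+i\delta|k|^2},\qquad v_j=G_j+k_jf .
\]
Then $Jf=-f$, and $v_3=-i\delta|k|^2f$. Since $\sum_jk_jG_j=0$, this means
\begin{equation}\label{eq:gauge}
v_3=-\delta\sum_j\partial_jv_j .
\end{equation}
Define $m:\cO\oplus\cO\to\cZ$ by $m(\xi_1,\xi_2)=(\xi_1v_1+\xi_2v_2)/(g\psi)$. It is a multiplication operator. As $|k_3+i\delta|k|^2|^2\geq|k|^4(k_3^2+\delta^2)$, it satisfies
\[
|m(k)|^2\le C|k|^{-2}(k_3^2+\delta^2)^{-1} .
\]
Because $\delta^{2/U}\geq\frac12$, the metric $y^\sharp$ of Lemma~\ref{lem:twist}(a) has $y^\sharp\sim w^\sharp\geq c|m|^2$. Apply Lemma~\ref{lem:D}(d) to $m$ and a constant multiple of $y^\sharp\oplus y^\sharp$. We get $z\sim1$ on $\cZ$ with
\[
\cD(z)\le2\eps_0+C\lambda,\qquad\|v_1\|_z^2+\|v_2\|_z^2\le Cg^2e^{-\tau}\le C\lambda .
\]
With respect to $z$, each $\delta\partial_j$ has norm at most $C\delta U^{3/2}\le\frac12$. So \eqref{eq:gauge} gives $\|v_3\|_z\le\|v_1\|_z+\|v_2\|_z$. Finally, replace $z$ by the midpoint of $z$ and $JzJ$. This does not increase $\cF$, since $Jv_j=v_j$.
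\end{proof}

\subsection{Invariant States}

Let $\mathcal R=L^2([s,1],r^2dr)$. For metrics $x,x'\sim1$ on $\mathcal R$ set
\[
d(x,x')=\|x^{1/2}r\,x'^{-1/2}-x^{-1/2}r\,x'^{1/2}\|_2^2 .
\]
This is $\cD(x\oplus x')$ for the single operator $i\left(\begin{smallmatrix}0&r\\r&0\end{smallmatrix}\right)$. Lemma~\ref{lem:D}(a) therefore gives
\begin{equation}\label{eq:rung}
\|r\xi\|^2_{x'}\le\big(2+2d(x,x')\big)\|\xi\|_x^2 .
\end{equation}

Both $\cO$ and $\cZ$ have the form $\bigoplus_aV_a\otimes\mathcal R$, with pairwise inequivalent irreducible representations $V_a$ of $O(3)$. An invariant metric is thus $z=\bigoplus_a1\otimes x_a$. If $P_a$ projects onto $V_a$, then
\[
\cD(z)=\sum_{\{a,b\}}c_{ab}\,d(x_a,x_b),\qquad c_{ab}=\sum_j\|P_a\hat k_jP_b\|_2^2,\qquad\sum_bc_{ab}=\dim V_a .
\]
The operators $\hat k_j$ reverse parity and change the angular momentum by at most $1$. On $\cO$, the $V_a$ are the spherical harmonics of degree $l\geq0$, and the sum rule gives
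\begin{equation}\label{eq:chain}
\cD(z)=\sum_{l\geq0}(l+1)\,d(x_l,x_{l+1}).
\end{equation}

On $\cZ$, the $V_a$ are the spaces $V_l^E$ of gradients of spherical harmonics and $V_l^M=\hat k\times V_l^E$, for $l\geq1$. Denote the corresponding radial metrics by $E_l$ and $M_l$. Let $\mathbf J$ be the total angular momentum. The helicity $\hat k\cdot\mathbf J=i\hat k\times{}$ is unitary, commutes with $\hat k_j$, and exchanges $V_l^E$ and $V_l^M$. By the Wigner-Eckart theorem, the compression of $\hat k_j$ to angular momentum $l$ is $(\hat k\cdot\mathbf J)\mathbf J_j/(l(l+1))$. The pair $\{V_l^E,V_l^M\}$ thus has weight $\frac{2l+1}{l(l+1)}$, and the sum rule determines the other weights. Keeping only the first of these pairs, we obtain
\begin{equation}\label{eq:ladder}
\cD(z)\geq\tfrac32d_0+\sum_{l\geq1}\Big(l+\frac l{l+1}\Big)(d_l^E+d_l^M),
\end{equation}
where $d_0=d(E_1,M_1)$, $d_l^E=d(E_l,E_{l+1})$ and $d_l^M=d(M_l,M_{l+1})$.

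After a shift of the index by one, the weights in \eqref{eq:ladder} exceed those in \eqref{eq:chain}. The next lemma converts this excess into additional squeezing.

\begin{lem}\label{lem:gain}
Let $z=\bigoplus_l1\otimes x_l\sim1$ on $\cO$, let $d_l=d(x_l,x_{l+1})$, and let $\xi\neq0$ be radial. There is a metric $z'\sim1$ with
\[
\|\xi\|^2_{z'}\le C\lambda^{-9/20}\|\xi\|_z^2,\qquad\cD(z')\le\sum_{l\geq0}\Big(l+1+\frac{l+1}{l+4}\Big)d_l+C\lambda .
\]
\end{lem}

\begin{proof}
Let $\cP_n$ now consist of the products of $\xi$ with polynomials of degree at most $n$. Let $\Pi_n$ be the orthogonal projection onto $z^{1/2}\cP_n\ominus z^{1/2}\cP_{n-1}$. Put $N=\lceil\sqrt\lambda\rceil$, $t_n=\frac{9}{10(n+4)}$, and
\[
z'=z^{1/2}e^Xz^{1/2},\qquad X=-\sum_{n<N}\Pi_n\sum_{n\le m<N}\ln(1+t_m).
\]
The bound on $\|\xi\|_{z'}$ follows from $\sum_{m<N}\ln(1+t_m)\geq\frac9{10}\ln N-C$.

Conjugating $K_j$ by $e^{X/2}$ leaves the products $(K_j)_{ab}(K_j)_{ba}$ unchanged in an eigenbasis of $X$. Hence
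\[
\cD(z')-\cD(z)=\sum_{j,a,b}|(K_j)_{ab}|^2(e^{X_{aa}-X_{bb}}-1).
\]
Since $K_j$ maps $z^{1/2}\cP_n$ into $z^{1/2}\cP_{n+1}$, only the blocks $\Pi_{n+1}K_j\Pi_n$ contribute positively. With $B_j=K_j-\partial_j$ and $\operatorname{rank}\Pi_n\le C(n+1)^2$, we get
\[
\cD(z')-\cD(z)\le\sum_{n<N}t_n\sum_j\|K_j\Pi_n\|_2^2\le\frac{10}9\sum_{n<N}t_n\sum_j\|B_j\Pi_n\|_2^2+CN^2 .
\]
Let $B_j^{(l)}$ be the part of $B_j$ coupling the angular momenta $l$ and $l+1$. Lemma~\ref{lem:D}(a), applied to the compressions of $\partial_j$ to these two sectors, gives $\sum_j\|B_j^{(l)}\|_2^2\le(l+1)d_l$. The projection $\Pi_n$ commutes with rotations and contains only angular momenta up to $n$. Therefore $\|B_j\Pi_n\|_2^2=\sum_{l\le n}\|B_j^{(l)}\Pi_n\|_2^2$. As $t_n$ decreases, the double sum is at most $\sum_lt_l(l+1)d_l$. Adding \eqref{eq:chain} finishes the proof.
\end{proof}

\begin{prop}\label{pro:lower}
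Every $O(3)$-invariant metric $z\sim1$ on $\cZ$ satisfies
\[
\cF(z,0)\geq2\eps_0+\tfrac1{12}\lambda\ln\lambda-C\lambda .
\]
\end{prop}

\begin{proof}
We have $G_j\in V_1^E\otimes r^{-1/2}$. With $\alpha=\tau+\ln\|r^{-1/2}\|^2_{E_1}$, the choice \eqref{eq:g} gives
\begin{equation}\label{eq:source}
4\sum_j\|G_j\|_z^2=2\lambda e^\alpha\geq2\lambda\alpha .
\end{equation}
We build three scalar metrics from $z$, and write $\eps_1=\eps_0+\frac9{20}\lambda\ln\lambda-C\lambda$.

First take $x_l=E_{l+1}$. Lemma~\ref{lem:gain} with $\xi=\psi$, and \eqref{eq:tangent}, give
\begin{equation}\label{eq:a}
\sum_{l\geq1}\Big(l+\frac l{l+3}\Big)d_l^E+\lambda\alpha\geq\eps_1 .
\end{equation}
Next take $x_0=E_1$ and $x_l=M_l$ for $l\geq1$. By \eqref{eq:chain} and \eqref{eq:tangent},
\begin{equation}\label{eq:b}
d_0+\sum_{l\geq1}(l+1)d_l^M+\lambda\alpha\geq\eps_0 .
\end{equation}
Finally take $x_l=M_{l+1}$ and apply Lemma~\ref{lem:gain} with $\xi=|k|\psi$. The metric $|k|z'|k|\sim|k|^2$ has the same value of $\cD$ as $z'$. Lemma~\ref{lem:twist}(b) with $T=0$, and \eqref{eq:rung}, give
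\begin{equation}\label{eq:c}
\sum_{l\geq1}\Big(l+\frac l{l+3}\Big)d_l^M+\lambda\alpha+\lambda\ln(2+2d_0)\geq\eps_1 .
\end{equation}

Add \eqref{eq:a}, one third of \eqref{eq:b}, and two thirds of \eqref{eq:c}. The coefficient of $d_l^M$ is $l+1-\frac2{l+3}\le l+\frac l{l+1}$. Also $\lambda\ln(2+2d_0)\le\lambda\ln(2\lambda)+1+d_0$. So \eqref{eq:ladder} yields
\[
\cD(z)+2\lambda\alpha\geq2\eps_0+\Big(\frac53\cdot\frac9{20}-\frac23\Big)\lambda\ln\lambda-C\lambda .
\]
The bracket equals $\frac1{12}$, and \eqref{eq:source} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
Take $\tau_0$ so large that the bounds of Propositions~\ref{pro:upper} and~\ref{pro:lower} differ by at least $10$. The bounds on $\tau$ and $\lambda$ in Lemma~\ref{lem:tau} do not depend on $s$. So we may choose $s$ small enough that $\lambda e^\tau s^2\le1$. Define $g$ by \eqref{eq:g}; it tends to infinity with $\tau_0$. Let $\sigma\le s\Lambda$.

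A rotation invariant pair has $f=0$. Replace $\Gamma$ by the midpoint with its image under $-1\in O(3)$, and then by the midpoint with its image under $J$. By Lemma~\ref{lem:D}(b), this does not increase $\frac1{16}\cD(\Gamma)+\frac12\sum_j\|G_j\|^2_\Gamma$. The result corresponds to an $O(3)$-invariant metric $z$ over $S_{\sigma/\Lambda,1}$. Passing to the quotient over $S_{s,1}$ preserves invariance and does not increase $\cF(z,0)$. Hence
\[
E_{inv}\geq\tfrac18\Lambda^2\big(2\eps_0+\tfrac1{12}\lambda\ln\lambda-C\lambda\big).
\]

Extend the pair of Proposition~\ref{pro:upper} by $z=1$ and $f=0$ on $|k|<s$. This adds at most $16\pi g^2s^2\le1$ to $\cF$. The coefficient of $\Lambda$ in \eqref{eq:scaled} is then a finite number independent of $\sigma$ and $\Lambda$. Thus $E_{BHF}\le E_{inv}-\frac98\Lambda^2+O(\Lambda)$, which proves \eqref{eq:gap}. For $\sigma=\Lambda/2$, take $s=\frac12$; no extension is needed.

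By \eqref{eq:gap}, no minimizer is rotation invariant. As $SO(3)$ is connected, the orbit of any minimizer is a continuum.
\end{proof}

\section{Asymptotics for large Ultraviolet Cutoff}\label{sec:uv}

\begin{proof}[Proof of Theorem~\ref{thm:uv}]
The upper bound follows from the energy of the vacuum. For the lower bound let $g\neq0$ and dilate to $S_{\sigma/\Lambda,1}$. By \eqref{eq:energy},
\[
\cE_{g,p}(f,\Gamma)\geq\Lambda^2\Big(\tfrac1{16}\cD+\tfrac12\sum_j\|v_j\|_\Gamma^2\Big),\qquad\cD=\cD(\Gamma).
\]
The triple $b=g^{-1}\partial\times v=g^{-1}\partial\times G$ does not depend on $f$. It satisfies $|b_j(k)|\le|k|^{1/2}$ and $c\le\sum_j\|b_j\|^2\le C$, because $\sigma/\Lambda\le\frac12$.

Let $\chi=\min(1,\Gamma^{1/2})=\exp\big(\frac12\min(0,\ln\Gamma)\big)$ and $Y=\partial\times\chi b$. The curl is symmetric. So Jensen's inequality and Lemma~\ref{lem:hardy} give
\[
\Big|\sum_j(Y_j,v_j)\Big|=|g|\sum_j(b_j,\chi b_j)\geq c|g|e^{-C\sqrt\cD}.
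\]
On the other hand, $\Gamma^{-1/2}\partial_l\chi=-K_l^*\Gamma^{-1/2}\chi$ has norm at most $1+\sqrt\cD$ by Lemma~\ref{lem:D}(a). Hence $\|Y_j\|_{\Gamma^{-1}}\le C(1+\sqrt\cD)$. The Cauchy-Schwarz inequality now yields
\[
\sum_j\|v_j\|^2_\Gamma\geq cg^2e^{-C_1\sqrt\cD}
\]
with a universal $C_1$. If $C_1\sqrt\cD\geq\ln(1+|g|)$, the term $\frac1{16}\cD$ gives the claim. Otherwise the right side is at least $cg^2/(1+|g|)\geq c\ln^2(1+|g|)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM}
V.~Bach, M.~Ballesteros, and M.~Mlinarzik.
On the ultraviolet problem for the ground state energy of the translation-invariant Pauli-Fierz model at zero total momentum.
arXiv:2605.02349, 2026.

\bibitem{BBKM}
V.~Bach, S.~Breteaux, H.~K. Kn\"orr, and E.~Menge.
Generalized one-particle density matrices and quasifree states.
arXiv:1304.7995, 2013.

\bibitem{BBT}
V.~Bach, S.~Breteaux, and T.~Tzaneteas.
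Minimization of the energy of the nonrelativistic one-electron Pauli-Fierz model over quasifree states.
\emph{Doc. Math.}, 18:1481--1519, 2013. arXiv:1301.0936.

\bibitem{BHa}
V.~Bach and A.~Hach.
On the ultraviolet limit of the Pauli-Fierz Hamiltonian in the Lieb-Loss model.
\emph{Ann. Henri Poincar\'e}, 23(6):2207--2245, 2022.

\bibitem{BHe}
V.~Bach and M.~Herdzik.
Bounds on the Bogoliubov-Hartree-Fock energy of the Pauli-Fierz Hamiltonian.
arXiv:2606.02759, 2026.

\bibitem{DNS}
J.~Derezi\'nski, M.~Napi\'orkowski, and J.~P. Solovej.
On the minimization of Hamiltonians over pure Gaussian states.
arXiv:1102.2931, 2011.

\bibitem{Do}
S.~K. Donaldson.
Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles.
\emph{Proc. London Math. Soc.}, 50:1--26, 1985.

\bibitem{Fu}
S.~Futakuchi.
The sharp leading asymptotics of the self-energy of the spinless Pauli-Fierz model.
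arXiv:2610.34122, 2026.

\bibitem{He}
M.~Herdzik.
Minimization of an energy functional for an electron in the quantized radiation field over quasifree states.
Master's thesis, TU Braunschweig, 2023. arXiv:2507.17767.

\bibitem{KN}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic Geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
Self-energy of electrons in non-perturbative QED.
In \emph{Differential Equations and Mathematical Physics}, AMS/IP Stud. Adv. Math. 16, pages 279--293. Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
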